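\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[The inner Lipschitz type]{The inner Lipschitz type in Whitney equisingular deformations of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension at least two, Whitney equisingularity of isolated complex hypersurface singularities does not force the inner Lipschitz type to be constant. For convenient Newton non-degenerate surface singularities we compute this type and locate its dependence on the coefficients.
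\end{abstract}
\maketitle

\section{Introduction}

Let $f\in\C\{x_1,\ldots,x_N\}$ have an isolated singularity at the origin and let $X=\{f=0\}$. The \textit{inner distance} between two points of $X$ is the infimum of the lengths of the paths joining them in $X$. Two germs $(X,0)$ and $(X',0)$ have the same \textit{inner Lipschitz type} if some homeomorphism between them is bi-Lipschitz for the inner distances.

\begin{remark}
Using the Euclidean distance instead, one gets the outer Lipschitz type. It determines the inner one, because a Lipschitz map stretches the lengths of paths by a bounded factor.
\end{remark}

The inner type of a curve records only its number of branches. For surfaces it is finer than the topology, as L.\ Birbrair and A.\ Fernandes discovered \cite{BF08}, and a complete invariant was given by L.\ Birbrair, W.\ Neumann and A.\ Pichon \cite{BNP14}. By a theorem of T.\ Mostowski \cite{Mos85}, an algebraic family of germs contains finitely many types. One would like to know which equisingularity conditions keep the type constant. The classical conditions are, in increasing strength: constancy of the Milnor number $\mu$, the Whitney conditions (equivalently, constancy of the sequence $\mu^*$, see \cite{Tei73,BS76}), and Zariski equisingularity. Two families of J.\ Brian\c{c}on and J.-P.\ Speder \cite{BS75a,BS75b} separate them.

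\begin{example}\label{exBS}
1. The family $x^5+z^{15}+y^7z+txy^6$ is $\mu$-constant but not Whitney equisingular. Birbrair, Fernandes and Neumann \cite{BFN08b} proved that its inner type jumps at $t=0$.

2. The family $z^3+tx^4z+x^6+y^6$ is Whitney equisingular but not Zariski equisingular. Its inner type is constant for small $t$ (see Corollary \ref{nolevel}).
\end{example}

Thus $\mu$-constancy is too weak. Zariski equisingularity of surfaces is sufficient, since by Neumann and Pichon \cite{NP12} it is the condition which controls the outer type. This leaves the question whether the Whitney conditions control the inner type. To our knowledge it has remained open, and both families above are consistent with a positive answer.

In this article we answer the question in the negative, in every dimension $\geq2$. The number of inner types in one Whitney equisingular family can be arbitrarily large, even if all members have the same non-degenerate Newton principal part (Theorem \ref{mainA}). Our simplest family is the following one.

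\begin{example}\label{exmain}
The family
\[
f_t(x,y,z)=z^3+tx^3z^2+(x^5+y^5)z+x^{10}+y^{10},\qquad t\in\C,
\]
is Whitney equisingular. At distance $r$ from the origin, the shortest loops in $\{f_t=0\}$ which cannot be contracted nearby have length of order $r^{8/3}$ for $t=0$, and of order $r^{5/2}$ for $t\neq0$.
\end{example}

We then show that among convenient non-degenerate surface singularities with a given Newton polyhedron there is no other source of such jumps. We compute all the inner rates on a toric resolution, and prove that the inner type is determined by the polyhedron together with explicit numbers attached to its edges parallel to the coordinate planes (Theorem \ref{mainB}).

The proof of the first theorem is direct. It uses a local version of the fast loops of \cite{BF08,BFN08a}. The second theorem rests on the classification in \cite{BNP14} and on M.\ Oka's resolution \cite{Oka87}. Among related works, we mention the Laplacian formula for inner rates of A.\ Belotto da Silva, L.\ Fantini and A.\ Pichon \cite{BFP22}, and the criteria of D.\ Kerner and R.\ Mendes \cite{KM} for the existence of fast loops.

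\section{The Newton polyhedron and the inner rates}

Let $f=\sum c_\nu x^\nu\in\C\{x_1,\ldots,x_N\}$ have order at least $2$. Its \textit{Newton polyhedron} $\Gamma_+(f)$ is the convex hull of $\{\nu:c_\nu\ne0\}+\R_{\geq0}^N$, and $f$ is \textit{convenient} if $\Gamma_+(f)$ meets every axis. Faces, edges and facets will always be compact ones. For a face $S$ put $f_S=\sum_{\nu\in S}c_\nu x^\nu$. The terms of $f$ which lie on faces form its \textit{principal part}. Following \cite{Kou76}, we call $f$ \textit{non-degenerate} if no $f_S$ has a critical point in $(\C^*)^N$. For $a\in\R_{>0}^N$, let $\ell(a)$ be the minimum of $\langle a,\cdot\rangle$ on $\Gamma_+(f)$, and let $S(a)$ be the face where it is attained.

\begin{proposition}[\cite{Yos89}, {\cite[Thm.\ 3.4]{Sai96}}]\label{monomial}
If $f$ is convenient and non-degenerate and $\nu\in\Gamma_+(f)\cap\Z^N$, then $|x^\nu|\leq C\sum_i|x_i\,\partial f/\partial x_i|$ near $0$, for some $C>0$.
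\end{proposition}

For the rest of this section $N=3$ and $f$ is convenient and non-degenerate, so $X$ is a normal surface. Let $\Sigma$ be a regular subdivision of the normal fan of $\Gamma_+(f)$. We require that its rays, apart from the three coordinate rays, be strictly positive, and that the normal cone of every edge be subdivided. Any finite set of strictly positive rational rays is contained in such a fan.

\begin{proposition}[\cite{Oka87}]\label{oka}
The toric modification given by $\Sigma$ induces a good resolution of $X$ with the following properties.

1. The exceptional curves correspond to the pairs $(a,Z)$, where $a$ is the primitive vector of a strictly positive ray of $\Sigma$ and $Z$ is an irreducible component of $\{f_{S(a)}=0\}\subset(\C^*)^3$. The function $x_i$ has order $a_i$ along the curve $(a,Z)$.

2. If $S(a)$ is a facet, there is one component $Z$. If $S(a)$ is an edge, the components are given by binomials and their number is the lattice length of the edge.

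3. For an edge $S$ and a component $Z$, the curves $(a,Z)$ with $S(a)=S$ are rational and form a chain, ordered as the rays are. It joins the curves of the two facets containing $S$ or, if $S$ lies in a coordinate plane, it is attached at one end to the curve of the only such facet. There are no other intersections.
\end{proposition}

For an exceptional curve $E$ of a resolution $\pi$ of $X$ put
\[
m_E=\min_i\ord_E\pi^*x_i,\qquad
\delta_E=1+\min_{i<j}\ord_E\pi^*(dx_i\wedge dx_j),\qquad
q_E=\frac{\delta_E}{m_E}-1 .
\]
The number $q_E\geq1$ is the \textit{inner rate} of $E$ (see \cite{HP85,BNP14,BFP22}). It equals $1$ exactly when $E$ meets the strict transform of a generic hyperplane section.

We call a good resolution \textit{adapted} if it makes the maximal ideal invertible and the forms $\pi^*(dx_i\wedge dx_j)$ generate an invertible sheaf near each double point of the exceptional divisor. The second condition says that generic polar curves have no base point there. A curve $E$ is an \textit{inner node} if it has positive genus, or at least three neighbours, or $q_E=1$, or exactly two neighbours, both of smaller inner rate. We need one direction of the classification theorem.

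\begin{theorem}[{\cite[Thm.\ 1.9 and Sec.\ 14]{BNP14}}]\label{bnp}
Let $X,X'$ be normal surface germs with adapted resolutions and generic linear forms $l,l'$. Suppose an orientation-preserving diffeomorphism of their links respects the plumbing decompositions given by the resolutions, the zero sets of $l,l'$, and the homotopy classes of $l/|l|$, $l'/|l'|$. If the induced bijection of exceptional curves preserves the inner nodes and their inner rates, then $X$ and $X'$ have the same inner Lipschitz type.
\end{theorem}

The inner rates will turn out to depend on the coefficients of $f$ only along certain edges. We now define the numbers which describe this dependence.

Let $S$ be an edge parallel to a coordinate plane. There is only one such plane, because no edge is parallel to an axis. Name the variables $x,y,z$ so that $S$ lies at a constant height $c$ over the $xy$-plane and is orthogonal to $(1,b,0)$ with $b\geq1$. We call $S$ a \textit{level edge} if $c>0$. Let $I_S$ be the set of $\zeta$ for which $(1,b,\zeta)$ is in the normal cone of $S$. This is a compact interval of positive numbers if $c>0$, and a half-line if $c=0$.

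Write $f=\sum_jf_j(x,y)z^j$ and let $\omega$ be the order of $f_c$ for the weights $(1,b)$. By non-degeneracy, the binomial factors of $f_S$ are simple. Hence each component $Z$ corresponds to one branch $\beta$ of $\{f_c=0\}$, with Puiseux expansion $y_\beta(x)=\theta_0x^b+\cdots$, $\theta_0\neq0$. Put $\omega_j(\beta)=\ord_xf_j(x,y_\beta(x))\in\mathbb{Q}\cup\{\infty\}$ and, for $\zeta\in I_S$,
\begin{equation}\label{phi}
\varepsilon_\beta(\zeta)=\min_{j\neq c}\bigl(\omega_j(\beta)-\omega+(j-c)\zeta\bigr),\qquad
\varphi_\beta(\zeta)=\min\bigl(\zeta,\;b+\varepsilon_\beta(\zeta)\bigr).
\end{equation}
Since $f$ contains a pure power of $z$, the first minimum is finite and only finitely many $j$ matter. We have $\varepsilon_\beta\geq0$, with strict inequality in the interior of $I_S$. The function $\varphi_\beta$ is concave and piecewise linear, and none of its slopes is zero. If it attains its maximum at an interior point $\zeta^*$ of $I_S$, we call $(\zeta^*,\varphi_\beta(\zeta^*))$ the \textit{peak} of $\beta$. For $c=0$ the function is increasing, so only level edges carry peaks.

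\begin{example}
In Example \ref{exmain} the only level edge is that of $(x^5+y^5)z$, and $I_S=[5/2,5]$. For each of its five branches,
\[
\varphi_\beta(\zeta)=
\begin{cases}
\min(\zeta,\,6-\zeta,\,2\zeta-4),&t=0,\\
\min(\zeta-1,\,6-\zeta,\,2\zeta-4),&t\neq0.
\end{cases}
\]
The peak is $(10/3,8/3)$ for $t=0$ and $(7/2,5/2)$ for $t\ne0$.
\end{example}

\section{The main results}

A family $(f_t)$ of isolated singularities at $0$ is \textit{Whitney equisingular} if the hypersurface $\{(x,t):f_t(x)=0\}$ is smooth off the parameter space $\{x=0\}$, in a neighbourhood of that space, and satisfies Whitney's conditions along it. Our results are the following two theorems.

\begin{theorem}\label{mainA}
For all $d\geq2$ and $k\geq2$ there is a Whitney equisingular family $(f_t)_{t\in\C^{k-1}}$ of polynomials in $d+1$ variables such that, in every neighbourhood of $t=0$, the germs $(\{f_t=0\},0)$ have at least $k$ different inner Lipschitz types. All the $f_t$ are convenient and non-degenerate, and they have the same principal part. For $d=k=2$ one may take the family of Example \ref{exmain}.
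\end{theorem}

\begin{theorem}\label{mainB}
Let $f,f'\in\C\{x,y,z\}$ be convenient non-degenerate singularities with the same Newton polyhedron. If on every level edge they have the same peaks, counted with repetitions, then they have the same inner Lipschitz type.
\end{theorem}

We prepare the proofs with three auxiliary facts. The first one supplies an invariant which is available in any dimension.

Let $X\subset\C^N$ be an algebraic set containing $0$, and let $B(p,r)$ denote a closed Euclidean ball. Let $q>1$. Consider loops $\sigma_\nu$ in $X$ based at points $p_\nu\to0$, $p_\nu\neq0$, with lengths $O(|p_\nu|^q)$. We call $(\sigma_\nu)$ an \textit{essential sequence of rate $q$} if there is $\rho>0$ such that, for all large $\nu$, the loop $\sigma_\nu$ is not null-homotopic in $X\cap B(p_\nu,\rho|p_\nu|)$. Let $\lambda(X)$ be the supremum of the rates of essential sequences, or $1$ if there are none.

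\begin{proposition}\label{invariance}
The number $\lambda(X)$ depends only on the inner Lipschitz type of $(X,0)$.
\end{proposition}

\begin{proof}
For an algebraic set $X$ there is a constant $K$ such that, for every ball $B$ of radius $r$, any two points in one component of $X\cap B$ are joined in $X$ by a path of length at most $Kr$ (see \cite[Ch.\ 4]{YC04}). In particular, the inner distance from $p$ to $0$ is comparable to $|p|$ for $p$ near $0$.

Let $\Phi:(X,0)\to(X',0)$ be inner bi-Lipschitz with constant $L$, and take $K$ valid for both sets. Let $(\sigma_\nu)$ be essential of rate $q$, with constant $\rho$. The points $p'_\nu=\Phi(p_\nu)$ have norms comparable to $|p_\nu|$, so the loops $\Phi\circ\sigma_\nu$ have lengths $O(|p'_\nu|^q)$. A null-homotopy of $\Phi\circ\sigma_\nu$ in $X'\cap B(p'_\nu,\rho'|p'_\nu|)$ would stay within inner distance $K\rho'|p'_\nu|$ of $p'_\nu$. Its preimage would then lie in $B(p_\nu,LK\rho'|p'_\nu|)$. For a small fixed $\rho'$ this ball is contained in $B(p_\nu,\rho|p_\nu|)$, which is impossible. Hence $\lambda(X')\geq\lambda(X)$, and equality follows by symmetry.
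\end{proof}

The second fact is a formula for $\lambda$ in a class of hypersurfaces. Let $d\geq2$, $n\geq3$, $w\in\C^d$, $z\in\C$ and
\begin{equation}\label{class}
f(w,z)=h(w)+g(w)z+\sum_{j=2}^nA_j(w)z^j,\qquad A_n=1 .
\end{equation}
Here $h$, $g$, $A_j$ are forms of degrees $\eta$, $\gamma$, $\alpha_j$, so $\alpha_n=0$. The forms $A_j$ with $j<n$ may be zero. Put $\kappa=\gamma/(n-1)$ and assume that
\begin{enumerate}[(i)]
\item $\kappa>1$, $\eta>n\kappa$, and $\alpha_j>(n-j)\kappa$ for $2\leq j<n$;
\item $\eta-\gamma+1\leq2\eta/n$;
\item $dg\neq0$ on $\C^d\setminus\{0\}$, and $dg\wedge dh\neq0$ on $\{g=h=0\}\setminus\{0\}$.
\end{enumerate}
By (iii) the set $V=\{v\in\C^d:g(v)=0,\ h(v)\neq0\}$ is non-empty. Define
\[
\zeta_j=\frac{\eta-\alpha_j}{j},\qquad
\zeta(v)=\max\{\zeta_j:A_j(v)\neq0\},\qquad
\zeta_f=\min_{v\in V}\zeta(v).
\]

\begin{proposition}\label{formula}
For $X=\{f=0\}$ we have $\lambda(X)=\eta-\gamma+1-\zeta_f$.
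\end{proposition}

\begin{proof}
Write $\zeta=\zeta_f$ and $q=\eta-\gamma+1-\zeta$. By (i),
\[
\zeta_j\leq\kappa+\frac{\eta-n\kappa}{j}<\kappa+(\eta-n\kappa)=\eta-\gamma ,
\]
so $q>1$. Also $\zeta\geq\zeta_n=\eta/n>\kappa$, and hence $q\leq\zeta$ by (ii). The polynomial $f$ is monic in $z$ and its coefficient of $z^j$ is $O(|w|^{(n-j)\kappa})$. Therefore
\begin{equation}\label{zsmall}
|z|=O(|w|^\kappa)=o(|w|)\qquad\text{on }X\text{ as }w\to0 .
\end{equation}

We first construct an essential sequence of rate $q$. Choose $v\in V$ with $\zeta(v)=\zeta$, and $e\in\C^d$ with $dg(v)e=1$. For $r>0$ substitute
\[
w=rv+r^qye,\qquad z=r^\zeta\xi,\qquad(y,\xi)\in\C^2 .
\]
With $u=v+r^{q-1}ye$ we get
\[
r^{-\eta}f=h(u)+r^{1-q}g(u)\xi+\sum_{j=2}^nr^{j(\zeta-\zeta_j)}A_j(u)\xi^j .
\]
If $A_j(v)\neq0$, then $\zeta\geq\zeta_j$. If $A_j(v)=0$, then $A_j(u)=O(r^{q-1})$, and
\[
j(\zeta-\zeta_j)+q-1=\alpha_j+(j-1)\zeta-\gamma>(n-j)\kappa+(j-1)\kappa-\gamma=0 .
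\]
So, as $r\to0$, the function $r^{-\eta}f$ converges locally uniformly to
\[
h(v)+y\xi+\sum_{j:\,\zeta_j=\zeta}A_j(v)\xi^j .
\]
For $\xi\neq0$ this limit has exactly one zero in $y$, and the zero is simple. Hence, for small $r$, the equation $f=0$ has a holomorphic solution $y=y_r(\xi)$ on the annulus $1/2<|\xi|<2$, bounded independently of $r$. Restricting it to $|\xi|=1$ gives a loop in $X$ of length $O(r^q+r^\zeta)=O(r^q)$, along which $z$ winds once around $0$. If $p$ is its base point and $\rho$ is small, then $h(w)\neq0$ on $B(p,\rho|p|)$, because $h(v)\ne0$. Thus $z$ has no zero on $X\cap B(p,\rho|p|)$, and the loop is not null-homotopic there. This proves $\lambda(X)\geq q$.

Conversely, suppose there is an essential sequence $(\sigma_\nu)$, with constant $\rho$, of rate greater than $q$. Let $p_\nu=(w_\nu,z_\nu)$ be the base points and put $r=r_\nu=|w_\nu|$. By \eqref{zsmall} the length of $\sigma_\nu$ is $o(r^q)$. Passing to a subsequence, we may assume that $w_\nu/r\to v$, where $|v|=1$. In the variables $u=w/r$, $s=z/r^\kappa$ the equation of $X$ reads
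\begin{equation}\label{scaled}
sy_\nu(u,s)+r^{\eta-n\kappa}h(u)=0,
\end{equation}
where
\[
y_\nu(u,s)=g(u)+s^{n-1}+\sum_{j=2}^{n-1}r^{\alpha_j-(n-j)\kappa}A_j(u)s^{j-1}.
\]
All exponents of $r$ here are positive. Along $\sigma_\nu$ we have $u\to v$ uniformly. By \eqref{zsmall}, for large $\nu$ the part of $X$ where $|u-v|\leq\rho/2$ lies in $B(p_\nu,\rho|p_\nu|)$. So it suffices to contract $\sigma_\nu$ inside this part for infinitely many $\nu$. There are three cases.

\begin{enumerate}[a)]
\item $g(v)\neq0$. On a small closed ball around $v$ the polynomial $s^n+g(u)s$ has simple roots. For large $\nu$ the same holds for \eqref{scaled}. Over this ball $X$ is therefore an unramified covering, and its components are simply connected.

\item $g(v)=h(v)=0$. Along $\sigma_\nu$ all non-leading coefficients of the monic equation \eqref{scaled} tend to $0$. Hence the loops converge to the point $(u,s)=(v,0)$. By (iii) there are local coordinates $(g,h,u')$ centred at $v$. The maps $(u,s)\mapsto(y_\nu,h,u',s)$ vanish at $(v,0)$ and converge to a local biholomorphism. So, for large $\nu$, they are charts onto one small polydisc $D$, with domains which contain $\sigma_\nu$ and lie in $\{|u-v|\le\rho/2\}$. In $D$, the set \eqref{scaled} is contracted to the origin by
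\[
(y_\nu,h,u',s)\mapsto(\tau y_\nu,\tau^2h,\tau u',\tau s),\qquad0\leq\tau\leq1 .
\]

\item $v\in V$. The loops again converge to $(v,0)$. Take local coordinates $(g,u')$ centred at $v$ and, as in b), use the charts $(y_\nu/h,u',s)$. Now \eqref{scaled} becomes $s\cdot(y_\nu/h)=-r^{\eta-n\kappa}$, so $X\cap D$ is the product of an annulus and a polydisc. A loop in it is null-homotopic precisely when the winding number of $z$ along it is zero.
\end{enumerate}

It remains to exclude the possibility that in case c) this winding number is non-zero for all large $\nu$. If it is, then $\sigma_\nu$ has an initial arc on which $\xi=z/z_\nu$ satisfies $|\xi-1|\leq1/2$, with equality at the end point. On this arc
\begin{equation}\label{laurent}
-g(w)=\frac{h(w)}{z}+\sum_{j=2}^nA_j(w)z^{j-1}.
\end{equation}
Let $M_\nu$ be the largest modulus at $p_\nu$ of a term on the right. Choose $j$ with $A_j(v)\neq0$ and $\zeta_j=\zeta(v)$. Comparing $|z_\nu|$ with $r^{\zeta_j}$ we find, for some constant $C>0$,
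\[
M_\nu\geq C\max\bigl(r^\eta/|z_\nu|,\;r^{\alpha_j}|z_\nu|^{j-1}\bigr)\geq Cr^{\eta-\zeta_j}\geq Cr^{\eta-\zeta}.
\]

Replace $w$ by $w_\nu$ throughout \eqref{laurent}. Since $|w-w_\nu|=o(r^q)$, the left side changes by $o(r^{\gamma-1+q})=o(r^{\eta-\zeta})$. The same bound holds for each term $A_j(w)z^{j-1}$, because $r^{\alpha_j}|z|^{j-1}=O(r^\gamma)$ by (i) and \eqref{zsmall}. The term $h(w)/z$ is multiplied by $1+o(1)$. All these errors are $o(M_\nu)$. Therefore the Laurent polynomials
\[
\psi_\nu(\xi)=\frac1{M_\nu}\Bigl(\frac{h(w_\nu)}{z_\nu\xi}+\sum_{j=2}^nA_j(w_\nu)(z_\nu\xi)^{j-1}\Bigr)
\]
satisfy $\psi_\nu(\xi)-\psi_\nu(1)\to0$ uniformly on our arcs. They have no constant term, and their largest coefficient has modulus $1$. A subsequence thus converges to a non-constant Laurent polynomial $\psi$. Every arc meets each circle $|\xi-1|=\tau$ with $0<\tau\leq1/2$, so $\psi$ takes the value $\psi(1)$ on each of these circles. This is absurd, and hence $\lambda(X)\leq q$.
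\end{proof}

The third fact gives all the inner rates on the resolution of Proposition \ref{oka}.

\begin{proposition}\label{rates}
Let $f\in\C\{x,y,z\}$ be convenient and non-degenerate, and let $E$ be the exceptional curve $(a,Z)$. Then $m_E=\min_ia_i$, and $\delta_E$ is given as follows.

1. If $S(a)$ is not an edge parallel to a coordinate plane, then $\delta_E$ is the sum of the two smallest coordinates of $a$.

2. Otherwise, write $a=a_1(1,b,\zeta)$ in the notation of \eqref{phi} and let $\beta$ be the branch corresponding to $Z$. Then $\delta_E=a_1(1+\varphi_\beta(\zeta))$. Consequently $q_E=1/\zeta$ for $\zeta\leq1$, and $q_E=\varphi_\beta(\zeta)$ for $\zeta\geq1$.

The formulas in 2.\ also hold for the curves of the facets which correspond to the end points of $I_S$.
\end{proposition}

\begin{proof}
The value of $m_E$ is clear. At a general point of $E$ take coordinates $(\tau,s)$ with $E=\{\tau=0\}$, and write $x_i=\tau^{a_i}u_i$ with units $u_i$. Then
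\[
\frac{dx_i\wedge dx_j}{x_ix_j}=\bigl(a_i\,\partial_s\log u_j-a_j\,\partial_s\log u_i+O(\tau)\bigr)\frac{d\tau}{\tau}\wedge ds .
\]
So $1+\ord_E(dx_i\wedge dx_j)\geq a_i+a_j$, with equality unless $x_j^{a_i}/x_i^{a_j}$ is constant on $E$. In the latter case $Z$ is defined by a binomial in $x_i,x_j$. For a facet this is impossible: $Z$ is then the whole reduced surface $\{f_{S(a)}=0\}$, whose equation has a two-dimensional Newton polygon. For an edge it happens exactly when the edge is parallel to the $x_ix_j$-plane. This proves~1.

In case 2 the forms $dx\wedge dz$ and $dy\wedge dz$ contribute $a_1(1+\zeta)$ and $a_1(b+\zeta)\geq a_1(1+\zeta)$. Put $\varepsilon=a_1\varepsilon_\beta(\zeta)>0$. We have to show that
\begin{equation}\label{dxdy}
1+\ord_E(dx\wedge dy)=a_1+a_2+\varepsilon .
\end{equation}
Parametrize $\beta$, not necessarily injectively, by $\beta(\tau)=(\tau^{a_1},\tau^{a_2}\theta(\tau))$ with $\theta(0)=\theta_0$, and set
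\[
x=\tau^{a_1},\qquad y=\tau^{a_2}(\theta(\tau)+u),\qquad z=\tau^{a_3}s .
\]
As $a$ is primitive, $(\tau,u,s)$ are local coordinates on the toric variety near the points with $\tau=u=0$, $s\neq0$. The strict transform of $X$ is the zero set of $G=\tau^{-\ell(a)}f$. By non-degeneracy $G(0,u,s)=s^c(Ku+O(u^2))$ with $K\neq0$. Since $f_c$ vanishes on $\beta$ and $\ell(a)=a_1(\omega+c\zeta)$,
\[
G(\tau,0,s)=\sum_{j\neq c}\tau^{ja_3-\ell(a)}f_j(\beta(\tau))s^j=\tau^\varepsilon\bigl(P(s)+O(\tau)\bigr),
\]
where $P$ is a non-zero polynomial without the term $s^c$. By the implicit function theorem, the strict transform is a graph
\[
u=\tau^\varepsilon\Bigl(-\frac{P(s)}{Ks^c}+O(\tau)\Bigr).
\]
On it $dx\wedge dy=a_1\tau^{a_1+a_2-1}\partial_su\,d\tau\wedge ds$. The function $P(s)/s^c$ is not constant, and \eqref{dxdy} follows.

Finally, let $\zeta$ be an end point of $I_S$ and $F$ the corresponding facet. If $\varepsilon_\beta(\zeta)>0$, then $f_F(1,\theta_0,s)=0$ for all $s$. The irreducible surface $\{f_F=0\}$ would then contain $Z$, which we have seen to be impossible. So $\varepsilon_\beta(\zeta)=0$ and $\varphi_\beta(\zeta)=\min(\zeta,b)$, in agreement with~1.
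\end{proof}

We can now prove both theorems.

\begin{proof}[Proof of Theorem \ref{mainA}]
Put
\[
n=d(k-1)+2,\qquad\kappa=n+2,\qquad\gamma=(n-1)\kappa,\qquad\eta=n\kappa+n+1,
\]
and $\alpha_j=(n-j)\kappa+1$ for $2\leq j<n$. Conditions (i) and (ii) hold, the latter because $\eta-\gamma+1=2\kappa$. Let $g,h$ be general forms of degrees $\gamma,\eta$. By Bertini's theorem, their restrictions $g_I,h_I$ to each non-zero coordinate subspace $\C^I$ have no critical points outside $0$, and $dg_I\wedge dh_I\neq0$ at their common non-zero zeros. In particular (iii) holds. Each $j$ with $2\leq j<n$ is uniquely of the form $j=1+(l-1)d+i$ with $1\leq l\leq k-1$, $1\leq i\leq d$. Define $f_t$ by \eqref{class} with
\[
A_j=t_l\,w_i^{\alpha_j}.
\]

Since $\eta>n\kappa$, the face polynomials of $f_0=z^n+zg+h$ are
\[
z^n,\qquad z^n+zg_I,\qquad zg_I,\qquad zg_I+h_I,\qquad h_I .
\]
At a critical point of $zg_I+h_I$ in the torus we would have $g_I=0$ and $z\,dg_I+dh_I=0$. Euler's identity would give $h_I=0$, contrary to the choice of $g,h$. The other four polynomials clearly have no critical points in the torus. So $f_0$ is convenient and non-degenerate. By (i), the exponent of $w_i^{\alpha_j}z^j$ arises from a point of the segment joining the exponents of $z^n$ and $w_i^\gamma z$ by strictly increasing its $i$-th coordinate. Hence all the $f_t$ have the principal part $f_0$.

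Put $R=|z|^n+|z||w|^\gamma+|w|^\eta$. We have
\[
|z|^j|w|^{(n-j)\kappa}=\bigl(|z|^n\bigr)^{\frac{j-1}{n-1}}\bigl(|z||w|^\gamma\bigr)^{\frac{n-j}{n-1}}\leq R,
\]
so every monomial of $f_t-f_0$ is $o(R)$. Apply Proposition \ref{monomial} to $f_0$. For bounded $t$ and small $(w,z)$ we get
\[
\Bigl|\frac{\partial f_t}{\partial t_l}\Bigr|\leq R\leq C\Bigl(\Bigl|z\frac{\partial f_t}{\partial z}\Bigr|+\sum_i\Bigl|w_i\frac{\partial f_t}{\partial w_i}\Bigr|\Bigr)\leq C'\,|(w,z)|\,|\nabla_{w,z}f_t| .
\]
This is Teissier's condition (c), and it implies Whitney equisingularity \cite{Tei73,Tei77}.

The numbers $\zeta_j=\kappa+n/j$ for $j<n$, and $\zeta_n=\kappa+(n+1)/n$, strictly decrease with $j$. For $t=0$ we have $\zeta_{f_0}=\zeta_n$. Suppose now that $t_l$ is the first non-zero coordinate of $t$. If $v_i$ is the first non-zero coordinate of $v\in V$, then $\zeta(v)=\zeta_{1+(l-1)d+i}$. Hence $\zeta_{f_t}=\zeta_j$ for some $j$ with $2+(l-1)d\leq j\leq1+ld$. These $k-1$ ranges are disjoint and do not contain $n$. By Proposition \ref{formula}, $\lambda$ takes at least $k$ values in every neighbourhood of $t=0$, and Proposition \ref{invariance} separates the corresponding inner types.

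In Example \ref{exmain} we have $n=3$, $\gamma=5$, $\eta=10$, $\alpha_2=3$ and $\kappa=5/2$. The forms $x^5+y^5$ and $x^{10}+y^{10}$ are reduced and coprime. So (i)--(iii) hold, and the above proofs of non-degeneracy and equisingularity apply unchanged. Here $\zeta_2=7/2$, $\zeta_3=10/3$, and $x$ has no zero on $V$. Thus $\lambda=6-10/3=8/3$ for $t=0$, while $\lambda=6-7/2=5/2$ for $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
By Proposition \ref{rates}, along each chain of Proposition \ref{oka} the numbers $m_E$ and $\delta_E$ are the values of piecewise linear functions on the normal cone of the edge. This includes the facet curves at the ends of the chain. Choose one fan $\Sigma$ containing all rays along which these functions break, for both $f$ and $f'$.

Both resolutions are then adapted. The maximal ideal is invertible because $\min_ia_i$ is linear on every cone of $\Sigma$ contained in the normal cone of an edge. At a double point $E\cap E'$, divide the coefficients of the forms $dx_i\wedge dx_j$ by the largest common powers of the equations of $E$ and $E'$, and let $\mathfrak b$ be the ideal they generate. If $E''$ is the curve obtained by blowing up this point, then $\delta_{E''}=\delta_E+\delta_{E'}+\ord\mathfrak b$. But $E''$ corresponds to the sum of the vectors of $E$ and $E'$. Linearity gives $\ord\mathfrak b=0$, as required.

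For each edge, match the components $Z$ of $f$ with those of $f'$, in such a way that the peaks on level edges are preserved. We claim that this matching is induced by a path of non-degenerate germs with polyhedron $\Gamma_+(f)$. A principal part, together with an ordering of the roots of each edge polynomial, is given by its vertex coefficients, these roots, and its coefficients in the interiors of the facets. There is one relation for each edge, which expresses the last root through the others and the two vertex coefficients. The parameter space is therefore the product of a torus and an affine space. Its non-degenerate locus is Zariski open \cite{Kou76}, hence connected. Interpolating the higher terms linearly, we get the claim.

The toric modification resolves all germs of this path simultaneously. Non-generic linear forms satisfy a proper algebraic condition, so we can also choose a path of linear forms whose divisors form, with the exceptional curves, a smooth family of normal crossing divisors. Trivializing this family gives a diffeomorphism of links as in Theorem \ref{bnp}, and it induces our matching.

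It remains to compare the inner nodes. By Proposition \ref{rates}, corresponding curves have equal rates, except possibly for curves with $\zeta>1$ on the chains of edges parallel to a coordinate plane. The rates of such curves exceed $1$, because $\varepsilon_\beta>0$ there. On each of these chains one of the following holds for both $f$ and $f'$:
\begin{enumerate}[a)]
\item $c=0$, and $\varphi_\beta$ is strictly increasing;
\item $c>0$ and there is no peak, so $\varphi_\beta$ is strictly monotone, in the direction fixed by its values $\min(\zeta,b)$ at the ends of $I_S$;
\item $\varphi_\beta$ strictly increases up to the common peak and strictly decreases after it.
\end{enumerate}
Hence the order relation between the rates of any two adjacent curves is the same for $f$ and $f'$, and the inner nodes correspond. Among the chain curves with $\zeta>1$, only those at the peaks are inner nodes, and their rates agree by assumption. Theorem \ref{bnp} completes the proof.
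\end{proof}

\section{Concluding remarks}

Theorem \ref{mainB} gives a simple condition under which the coefficients play no role.

\begin{corollary}\label{nolevel}
If a convenient Newton polyhedron in $\R^3$ has no level edge, then all non-degenerate singularities with this polyhedron have the same inner Lipschitz type.
\end{corollary}

\begin{proof}
There are no peaks to compare.
\end{proof}

V.\ I.\ Arnold proposed to express the discrete invariants of a generic singularity through its Newton polyhedron \cite[Problem 1975-1]{Arn04}. For the inner type of surfaces with a convenient polyhedron, the answer is as follows.

\begin{corollary}
Let $\Gamma_+\subset\R^3$ be a convenient Newton polyhedron. Generic singularities with this polyhedron have one and the same inner Lipschitz type. Their inner rates are given by Proposition \ref{rates} and \eqref{phi} with
\[
\omega_j(\beta)=\min\{\nu_1+b\nu_2:(\nu_1,\nu_2,j)\in\Gamma_+\cap\Z^3\}.
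\]
\end{corollary}

\begin{proof}
The displayed equality holds as soon as the part of $f_j$ of this weighted degree does not vanish at $(1,\theta_0)$. For $j\neq c$ the coefficients of $f_j$ are independent of $\theta_0$, so this is a generic condition. Only finitely many edges, branches and indices $j$ are involved, and Theorem \ref{mainB} applies.
\end{proof}

Theorem \ref{mainA} holds in all dimensions, whereas Theorem \ref{mainB} relies on a classification which is specific to surfaces. Proposition \ref{formula} shows that in higher dimensions the common zeros of several coefficients $A_j$ also matter. We do not know which data should replace the peaks there.

\end{document}
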